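# On the hyperelliptic Schottky problem in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over the complex numbers, theorems of Mumford and Poor recognize hyperelliptic Jacobians among indecomposable principally polarized abelian varieties by the vanishing of certain theta constants. We prove that this criterion holds in every characteristic different from 2, and we determine the scheme that the equations define on the whole moduli space. This scheme is smooth over $\mathbb Z[1/2]$ of relative dimension $2g-1$, and its points are the Jacobians of hyperelliptic curves of compact type. No non-vanishing or indecomposability hypothesis is needed.

## 1 Introduction

Let $k$ be an algebraically closed field of characteristic different from 2, and let $A$ be a principally polarized abelian variety (ppav) of dimension $g\ge1$ over $k$. We call $A$ *indecomposable* if it is not a product of ppavs of positive dimension; equivalently, its theta divisor is integral. The symmetric theta divisors of $A$ are permuted simply transitively by the translations $\tau_a$, $a\in A[2]$. Such a divisor is *even* or *odd* according to its multiplicity at the origin.

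Put $B=\{1,\dots,2g+2\}$ and write $S\circ T$ for the symmetric difference. The subsets of $B$ of even cardinality, taken up to complement, form a group $E_B$ with the symplectic pairing $e(S,S')=(-1)^{|S\cap S'|}$. A *marking* of $A$ is an isomorphism $E_B\to A[2]$, $S\mapsto\eta_S$, which takes $e$ to the Weil pairing. If $C$ is a hyperelliptic curve with ramification points $p_j$, $j\in B$, its Jacobian is marked by $\eta_{\{i,j\}}=p_i-p_j$. We count double covers of $\mathbb P^1$ of genus one as hyperelliptic.

A *characteristic* is a subset $T\subset B$ for which
$$c(T):=|T|-g-1$$
is even. Its parity is that of $c(T)/2$, and it is *balanced* if $c(T)=0$. On a marked ppav there is a unique parity-preserving labelling $\Theta_T=\Theta_{B\setminus T}$ of the symmetric theta divisors such that $\Theta_{T\circ S}=\tau_{\eta_S}\Theta_T$ (Proposition 2.1). Mumford's vanishing conditions are
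$$0\in\Theta_T\qquad\text{whenever }c(T)\ne0. \tag{1.1}$$

Marked ppavs are parametrized by a Deligne–Mumford stack $\mathcal A_g(2)$, smooth over $\mathbb Z[1/2]$ of relative dimension $g(g+1)/2$ (cf. [4]). Parity is locally constant in families, so each $\Theta_T$ is a divisor on the universal abelian scheme. The restriction of its equation to the zero section is the *theta constant* $\theta_T$. We let
$$\mathcal V_g\subset\mathcal A_g(2)$$
be the closed substack defined by the $\theta_T$ with $c(T)\neq0$.

Over $\mathbb C$, Mumford [14] proved that (1.1), together with the non-vanishing of the other theta constants, characterizes hyperelliptic Jacobians. Poor [15] replaced non-vanishing by indecomposability. Grushevsky [7] gave a characterization by cubic equations, and Fiorentino and Salvati Manni [5] reproved Mumford's theorem by means of multisecants. Further results on these equations and on the decomposable points are in [16, 17]. The set-theoretic description of the closure is recorded in [8], where its local structure at products of elliptic curves is also studied.

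All these results concern complex abelian varieties. Constructibility transfers the criterion to characteristics larger than an unspecified bound depending on $g$. It does not exclude additional components in the remaining characteristics.

In this note we settle the problem for all $g$ and all characteristics other than 2, where markings do not exist. We prove (Theorem 5.2) that *$\mathcal V_g$ is smooth over $\mathbb Z[1/2]$, and each of its geometric fibres is the closure of the locus of marked hyperelliptic Jacobians.* To our knowledge this is new in positive and mixed characteristic. We also know of no earlier proof, over any field, that the equations define a reduced scheme at all decomposable points.

Several known ideas enter the proof. As in [5], we read Frobenius' formula as a source of linear relations on the Kummer variety, and we compute ranks through a Gram matrix. The link between hyperelliptic Kummer varieties and pure spinors goes back to Varley [18] and van Geemen [6], and it is developed over general fields by Laga and Thorne [11]. The linear algebra behind Proposition 2.3 is that of Cartan and Chevalley [2]. Recovering a curve from trisecants is the method of Gunning [9] and Welters [20].

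## 2 Theta functions

Let $A$ be a marked ppav. The line bundle $M=\mathcal O(2\Theta)$ does not depend on the symmetric theta divisor $\Theta$. We set $V=H^0(A,M)$ and denote by $\varphi\colon A\to\mathbb P(V^*)$ the Kummer morphism. The theta group of $M$ acts irreducibly on the $2^g$-dimensional space $V$, with commutator pairing $e$ (cf. [13]). We choose lifts $\gamma_S$ of the points $\eta_S$ with $\gamma_S^2=1$.

Let $s_\Theta\in V\otimes V$ be the section on $A\times A$, defined up to a scalar, with divisor $\{x+y\in\Theta\}+\{x-y\in\Theta\}$.

**Proposition 2.1.** *The labelling $T\mapsto\Theta_T$ exists and is unique. The sections $s_T:=s_{\Theta_T}$, with $T$ taken up to complement, form a basis of $V\otimes V$, and*
$$(\gamma_S\otimes\gamma_S)s_T=q_T(S)s_T,\qquad q_T(S):=(-1)^{|S|/2+|S\cap T|}. \tag{2.1}$$

*Proof.* Translation by $(\eta_S,\eta_S)$ preserves the divisor of $s_\Theta$. Hence $s_\Theta$ is an eigenvector of $\gamma_S\otimes\gamma_S$, with some eigenvalue $q_\Theta(S)=\pm1$. The section $(\gamma_{S'}\otimes1)s_\Theta$ corresponds to the translate of $\Theta$ by $\eta_{S'}$. The commutation rule therefore gives
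$$q_\Theta(S\circ S')=q_\Theta(S)q_\Theta(S')e(S,S'),\qquad q_{\tau_{\eta_{S'}}\Theta}=q_\Theta\cdot e(S',\cdot).$$
Thus $\Theta\mapsto q_\Theta$ is a bijection onto the quadratic forms associated with $e$, which are the $q_T$. This defines an equivariant labelling. The $4^g$ sections $s_T$ have distinct systems of eigenvalues, so they form a basis.

If $P$ is the leading form of $\Theta$ at $0$, the leading form of $s_\Theta$ is $P(x+y)P(x-y)$. So the exchange of the factors of $V\otimes V$ multiplies $s_\Theta$ by $(-1)^{\deg P}$. By Schur orthogonality this exchange equals $2^{-g}\sum_{S\in E_B}\gamma_S\otimes\gamma_S$. Computing with integers, we have
$$2^{-g}\sum_{S\in E_B}q_T(S)=2^{-g-1}\operatorname{Re}\big((1+\mathrm i)^{2g+2-|T|}(1-\mathrm i)^{|T|}\big)=(-1)^{c(T)/2}.$$
Hence parity is preserved.

Any other labelling differs from this one by a parity-preserving map $T\mapsto T\circ S$. This requires $q_T(S)=1$ for all $T$, so $S=0$ in $E_B$. ∎

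Contraction with $s_\Theta$ is a map $V^*\to V$ whose image is non-zero and stable under the theta group. It is therefore an isomorphism, and it identifies
$$\varphi(x)\quad\text{with the divisor}\quad\tau_x\Theta+\tau_{-x}\Theta. \tag{2.2}$$
We recall a standard consequence.

**Proposition 2.2.** *If $A$ is indecomposable, then $\varphi(x)=\varphi(y)$ exactly when $y=\pm x$, and $d\varphi$ is injective outside $A[2]$.*

*Proof.* The first statement follows by comparing components in (2.2). If $2x\ne0$, the two components are distinct. A tangent vector killed by $d\varphi_x$ then gives an invariant vector field tangent to the integral divisor $\tau_x\Theta$. Such a field is zero because the polarization is principal. ∎

We put $\eta_1=0$ and $\sigma_1=1$. For $j\ge2$ we put $\eta_j=\eta_{\{1,j\}}$ and $\sigma_j=\sqrt{-1}\,\gamma_{\{1,j\}}$; these operators anticommute and have square $-1$. Let $u_x\in V^*$ be evaluation at $x$. Then $u_{x,j}:=u_x\sigma_j$ represents $\varphi(x+\eta_j)$. We define
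$$W_x=\Big\{w\in k^B:\ \sum_j w_ju_{x,j}=0\Big\},\qquad \mathcal B_x=\{T:\ 0\notin\Theta_T,\ 2x\notin\Theta_T\}.$$

We regard $s_T$ as a bilinear form on $V^*$. With $T'=T\circ\{i\}\circ\{j\}$, its definition shows that the section
$$x\mapsto s_T(u_{x,i},u_{x,j})\quad\begin{cases}\text{is zero}&\text{if }0\in\Theta_{T'},\\ \text{has divisor }[2]^*\Theta_{T'}&\text{otherwise.}\end{cases} \tag{2.3}$$
The family $\mathcal B_x$ is closed under complement. It is non-empty because $u_x\otimes u_x\ne0$.

We give $k^B$ the quadratic form $\sum w_j^2$, and we write $\rho_S$ for the map changing the signs of the coordinates in $S$.

**Proposition 2.3.** *Conditions (1.1) hold if and only if the points $\varphi(\eta_j)$, $j\in B$, lie in a $\mathbb P^g$. When they hold, for every $x\in A$:*

1. *$W_x$ is isotropic of dimension $g+1$;*
2. *the vectors $u_{x,j}$, $j\in T$, form a basis of $\langle u_{x,j}:j\in B\rangle$ if and only if $T\in\mathcal B_x$;*
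3. *$W_{-x}=W_x$ and $W_{x+\eta_S}=\rho_SW_x$.*

*Proof.* Any $T\in\mathcal B_x$ is even, so $T\setminus\{i,j\}$ is odd for distinct $i,j\in T$. By (2.3), the Gram matrix $\big(s_T(u_{x,i},u_{x,j})\big)_{i,j\in T}$ is diagonal and invertible. Hence the $u_{x,j}$, $j\in T$, are independent. If the $\varphi(\eta_j)$ lie in a $\mathbb P^g$, it follows that each $T\in\mathcal B_0$ and its complement have at most $g+1$ elements. This is (1.1).

Now assume (1.1). By (2.1), the operator $\sum_j\sigma_j\otimes\sigma_j$ multiplies $s_T$ by $\pm2c(T)$. Since $c(T)s_T(u_x,u_x)=0$ for every $T$, we obtain Frobenius' formula in the form
$$\sum_{j\in B}u_{x,j}\otimes u_{x,j}=0. \tag{2.4}$$
It says that $W_x^\perp=\{(u_{x,j}(v))_j:v\in V\}$ is isotropic. On the other hand, if $w\in W_x$, the first factor in
$$\Big(w_1+\sum_{j\ge2}w_j\sigma_j\Big)\Big(w_1-\sum_{j\ge2}w_j\sigma_j\Big)=\sum_jw_j^2$$
is singular, so $W_x$ is isotropic too. Hence $W_x=W_x^\perp$. This proves (1) and completes the proof of the equivalence.

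The members of $\mathcal B_x$ now index bases. Suppose that $T\in\mathcal B_x$, and that replacing $i\in T$ by $j\notin T$ gives another basis $T'$. Then $u_{x,i}$ occurs in the expansion of $u_{x,j}$ in the basis $T$. So $s_T(u_{x,i},u_{x,j})\ne0$, and $T'\in\mathcal B_x$ by (2.3). Any two bases are connected by such exchanges, which proves (2).

Finally, (3) follows from the evenness of $\varphi$ and from the commutation rule between $\gamma_S$ and $\sigma_j$. ∎

**Corollary 2.4.** *Assume (1.1).*

1. *If $|S|=4$ and $2x=\eta_S$, the points $\varphi(x+\eta_j)$, $j\in S$, span a line.*
2. *If $a\ne b$, some member of $\mathcal B_0$ contains both $a$ and $b$, and some member contains $a$ but not $b$.*

*Proof.* (1) We have $W_x=W_{-x}=\rho_SW_x$. So $W_x$ is the sum of isotropic subspaces of $k^S$ and $k^{B\setminus S}$. Both must be maximal, and thus $\dim(W_x\cap k^S)=2$.

(2) By (2.2), $\varphi(\eta_a)\ne\varphi(\eta_b)$, so some basis contains $a$ and $b$. A chain of exchanges from this basis to its complement passes through a basis containing just one of them. Take that basis or its complement. ∎

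## 3 Trisecant lines

We begin with the classical implication. Let $C$ be hyperelliptic, with degree two pencil $H$, and put
$$\kappa_T=\mathcal O\Big(\sum_{j\in T}p_j\Big)\otimes H^{(g-1-|T|)/2}.$$
These are the theta characteristics of $C$, and $h^0(\kappa_T)=|c(T)|/2$.

We use the Riemann–Kempf theorem [10], valid in any characteristic. It states that the divisor $\{L:h^0(L\otimes\kappa_T)>0\}$ has multiplicity $h^0(\kappa_T)$ at the origin, and that its leading form is $\det(v_iv_j)$, where $(v_i)$ is a basis of $H^0(\kappa_T)$. By the uniqueness in Proposition 2.1 this divisor is $\Theta_T$. So (1.1) holds on the Jacobian of $C$.

For the rest of this section, $A$ is indecomposable and satisfies (1.1). We write $ab$ for $\{a,b\}$, $Rab$ for $R\cup\{a,b\}$, and so on.

**Proposition 3.1.** *For any characteristic $T$ and distinct indices $a,b,c,d$, the divisors*
$$\Theta_T+\Theta_{T\circ abcd},\quad \Theta_{T\circ ab}+\Theta_{T\circ cd},\quad \Theta_{T\circ ac}+\Theta_{T\circ bd},\quad \Theta_{T\circ ad}+\Theta_{T\circ bc}$$
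*are four distinct members of one pencil.*

*Proof.* Apply (2.2), with $\Theta=\tau_{\eta_a}\Theta_T$, to the four points of Corollary 2.4(1), and translate by $x$. The divisors are distinct because their irreducible components differ. ∎

Over $\mathbb C$ the next statement is due to Poor [15].

**Proposition 3.2.** *Every balanced characteristic belongs to $\mathcal B_0$.*

*Proof.* Otherwise some balanced $T'\notin\mathcal B_0$ differs from a member of $\mathcal B_0$ by one exchange. The vectors $u_{0,j}$, $j\in T'$, then span a hyperplane $\Pi$ in the span of all the $u_{0,j}$. The relation among them involves at least two indices $a,b$. If $R=T'\setminus ab$, both $Ra$ and $Rb$ index bases of $\Pi$.

An equation of $\Pi$, evaluated on the $u_{0,j}$, gives a non-zero vector of $W_0^\perp$. This vector is isotropic, so it has two non-zero coordinates $c,d$. Thus $Rac$ and $Rbd$ belong to $\mathcal B_0$, while $R$ and $Rab$ do not. In Proposition 3.1 with $T=R$, the first two divisors contain the origin and the third does not. This is impossible in a pencil. ∎

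**Theorem 3.3.** *An indecomposable marked ppav satisfying (1.1) is the marked Jacobian of a smooth hyperelliptic curve.*

*Proof.* The case $g=1$ is clear, so let $g\ge2$.

*Step 1: construction of the curve.* Put $I=\{1,2,3\}$. Let $Q\subset\mathbb P(k^I)$ be the conic $w_1^2+w_2^2+w_3^2=0$. The spaces $W_x$ form a subbundle of $\mathcal O_A^B$, and we consider the closed subscheme
$$\Gamma=\{(x,w)\in A\times Q:\ w\in W_x\}.$$

Near a point $(x_0,w_0)\in\Gamma$, choose a frame $e_0,\dots,e_g$ of this subbundle with $e_0(x_0)=w_0$. Let $e_0^*,\dots,e_g^*$ be the dual frame of a constant isotropic complement. Writing $w=\sum a_ie_i+\sum b_ie_i^*$, we have $\sum a_ib_i=0$, with $a_0$ a unit. So $\Gamma$ is locally defined by the $g$ equations $b_1=\dots=b_g=0$. All its components therefore have dimension at least one.

The group $A[2]$ acts freely on $\Gamma$ by $(x,w)\mapsto(x+\eta_S,\rho_Sw)$. The map
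$$t=(t_1:t_2:t_3)=(w_1^2:w_2^2:w_3^2)$$
to the line $\ell=\{t_1+t_2+t_3=0\}$ is invariant.

At a point of $\Gamma$ with $w_1=0$ we have $\varphi(x+\eta_2)=\varphi(x+\eta_3)$, that is, $2x=\eta_{23}$. Conversely, each such $x$ gives exactly one such point. So the fibre of $\Gamma$ over $t_1=0$ consists of a single $A[2]$-orbit.

Let $D$ be tangent to the fibre of $\Gamma\to Q$ at one of these points. Since $x+\eta_3=-(x+\eta_2)$,
$$d\varphi_{x+\eta_2}(D)=d\varphi_{x+\eta_3}(D)=-d\varphi_{x+\eta_2}(D).$$
Hence $D=0$ by Proposition 2.2. At these points $\Gamma$ is therefore a smooth curve, étale over $Q$.

Let $\Gamma_0$ be the reduced union of the components through these points, and let $C$ be the normalization of $\Gamma_0/A[2]$. Every component of $C$ dominates $\ell$. Over $t_1=0$ there is a single point $p_1$, and its ramification index is two. Thus $C$ is irreducible and $t\colon C\to\ell$ has degree two. The map $(x,w)\mapsto2x$ induces a morphism $f\colon C\to A$.

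*Step 2: restriction of theta divisors.* Put $B'=B\setminus I$ and $\Xi_U=\Theta_{U\circ I}$ for $|U|\equiv g \pmod 2$. Below, $N$ and $R$ denote subsets of $B'$ with $g-2$ and $g-1$ elements respectively.

If $(x,w)\in\Gamma$, the set $N\cup I$ does not index a basis. Propositions 2.3 and 3.2 then give
$$f(C)\subset\Xi_N. \tag{3.1}$$
The curve $f(C)$ contains $\eta_{23}$, and also $\eta_{13}$, which is the image of the fibre over $t_2=0$. For $|U|=g$, Proposition 3.2 shows that $\eta_{23}\in\Xi_U$ only if $1\in U$, and $\eta_{13}\in\Xi_U$ only if $2\in U$. So for every $j\in B\setminus R$ the pull-back
$$\Delta_{Rj}:=f^*\Xi_{Rj}$$
is an effective divisor on $C$.

Fix $R$. By (2.2), the divisors $2\Xi_{R\circ\{j\}}$, $j\in B$, form a configuration projectively equivalent to the $\varphi(\eta_j)$. Their equations thus span a space of dimension $g+1$, and any $g+1$ of them are independent. The $g-1$ equations with $j\in R$ vanish on $f(C)$ by (3.1). Modulo these, the others are pairwise independent vectors in a space of dimension two.

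Now pair the relation $\sum_{i\in I}w_iu_{x,i}=0$ with $u_{x,3}$, using the form $s_{R23}$. The term with $i=2$ vanishes because $R$ is odd. Applying (2.3) to the other two terms gives
$$2\Delta_{R1}-2\Delta_{R3}=\operatorname{div}(t_1/t_3).$$
In particular, the two-dimensional space above restricts injectively to $C$. The divisors $2\Delta_{Rj}$, $j\notin R$, are then distinct members of a pencil whose moving part consists of the fibres of $t$.

The fibre corresponding to $j=1$ is $2p_1$, so the fixed part is twice an effective divisor $\Delta_R$. Consequently
$$\Delta_{Rj}=\Delta_R+p_{R,j},\qquad j\notin R, \tag{3.2}$$
where the $p_{R,j}$ are distinct ramification points of $t$, and $p_{R,1}=p_1$.

*Step 3: the degree.* Take distinct $a,b\in B'\setminus N$ and $j\notin Nab$ with $j\ne1$. Apply Proposition 3.1 to $T=N\cup I$ and the indices $1,j,a,b$. By (3.1) the first member of the pencil contains $f(C)$, so
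$$\Delta_{Na1}+\Delta_{Nbj}=\Delta_{Nb1}+\Delta_{Naj}.$$
By (3.2) this means $p_{Na,j}=p_{Nb,j}$. The sets $R$ avoiding $j$ are connected by exchanges, so $p_j:=p_{R,j}$ does not depend on $R$. The points $p_j$, $j\in B$, are distinct, since some $R$ avoids any two given indices.

Next, $\Delta_{Na}+p_b=\Delta_{Nab}=\Delta_{Nb}+p_a$. Hence
$$\Delta:=\Delta_R-\sum_{a\in R}p_a$$
does not depend on $R$. It is effective, because $R$ can be chosen to avoid any given index.

Suppose that a point of $\Delta$ lies under $(x,w)\in\Gamma_0$. Then $2x\in\Xi_{Ri}$ for all $R$ and all $i\in I$, so no member of $\mathcal B_x$ meets $I$ in exactly two elements. No member contains $I$ either. Taking complements, we find that $\mathcal B_x$ is empty, which is false. Thus $\Delta=0$, and $\deg f^*\Theta=g$.

*Step 4: conclusion.* Identify $A$ with its dual. By (3.2), the map $f^*\colon A\to JC$ sends $\eta_j$ to $p_j-p_1$. The differences of $2g+2$ distinct ramification points generate a group of order at least $4^g$. So $f^*$ is injective on $A[2]$. Its kernel is then finite, and $f(C)$ generates $A$.

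We apply the Matsusaka–Ran criterion, proved in all characteristics in [3]: an effective one-cycle that generates a $g$-dimensional ppav and has degree $g$ is reduced, its components are smooth, and it identifies the ppav with the product of their Jacobians. For the cycle $f_*[C]$ this gives $A\cong JC$, and we have just seen that the markings agree. ∎

## 4 Decomposable abelian varieties

Let $B=B_1\sqcup B_2$, where $|B_i|=2g_i+1$ and $g_i\ge1$, and put $B_i^+=B_i\cup\{*\}$. We identify $E_{B_i^+}$ with the group of subsets of $B_i$ of even cardinality. Then $E_B=E_{B_1^+}\oplus E_{B_2^+}$ is an orthogonal sum. If the ppavs $A_i$ are marked by the $B_i^+$, their product is therefore marked by $B$. We call it their *join*.

For a characteristic $T\subset B$, let $T_i$ be whichever of $T\cap B_i$ and $(T\cap B_i)\cup\{*\}$ is a characteristic of $B_i^+$. The pairs $(T_1,T_2)$ obtained in this way are those in which exactly one member contains $*$. We have
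$$c(T)=c(T_1)+c(T_2),\qquad \Theta_T=\Theta_{T_1}\times A_2+A_1\times\Theta_{T_2}. \tag{4.1}$$
The second formula follows from the first and the uniqueness of the labelling.

**Proposition 4.1.** *A decomposable marked ppav satisfies (1.1) if and only if it is the join of two marked ppavs satisfying (1.1).*

*Proof.* One direction follows from (4.1). For the other, let $A=\prod A_\alpha$ satisfy (1.1), where the $A_\alpha$ are indecomposable. The map $\varphi$ is the product of the Kummer maps $\varphi_\alpha$, followed by the Segre embedding.

Write $a\sim_\alpha b$ if $\eta_{ab}$ has zero component in $A_\alpha$. This equivalence relation has at least three classes, since the $\eta_{ab}$ generate $A[2]$.

We claim that, for $\alpha\neq\beta$, the set $B$ is the union of one $\alpha$-class and one $\beta$-class. Suppose not. Consider the bipartite graph whose vertices are the $\alpha$-classes and the $\beta$-classes and whose edges are the elements of $B$. No two vertices cover all the edges. By König's theorem, there are indices $a,b,c$ which are pairwise inequivalent for both relations.

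Take any other index $d$, and a point $x$ with $2x=\eta_{abcd}$. The points
$$\varphi(x+\eta_a),\qquad\varphi(x+\eta_b),\qquad\varphi(x+\eta_c)$$
are collinear by Corollary 2.4. By Proposition 2.2, the first two have the same $\alpha$-component exactly when $c\sim_\alpha d$, and similarly for the other pairs and for $\beta$. So neither the three $\alpha$-components nor the three $\beta$-components are all equal.

If the three points were distinct, their line would lie on the Segre variety, which is cut out by quadrics. But such a line moves in only one factor. So two of the points coincide, say the first two, and then $d\sim_\alpha c$ and $d\sim_\beta c$. Since $d$ was arbitrary, the image of $A[2]$ in $A_\alpha[2]\times A_\beta[2]$ has at most four elements. This contradiction proves the claim.

Choose a class $B_2$ of largest cardinality among the classes of all these relations. Say it is an $\alpha$-class, and put $B_1=B\setminus B_2$. For $\beta\ne\alpha$, the $\alpha$-class in the claim must be $B_2$, since otherwise the $\beta$-class would strictly contain $B_2$. Thus $B_1$ lies in a single $\beta$-class for every $\beta\neq\alpha$. It follows that $\eta_S\in A_\alpha[2]$ for every $S\subset B_1$ of even cardinality.

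Conversely, $A_\alpha[2]$ is orthogonal to $\eta_{ab}$ for all $a,b\in B_2$, so each of its elements has this form. The pairing on $A_\alpha[2]$ is non-degenerate, so $|B_1|$ is odd. Therefore $A$ is the join of $A_1=A_\alpha$ and the product $A_2$ of the other factors.

It remains to check (1.1) on the two factors. Let $T_1\not\ni*$ and $T_2\ni*$ be characteristics with non-zero theta constants. By (4.1), $c(T_1)+c(T_2)=0$. So there is an even integer $m$ such that $c(T_1)=m$ and $c(T_2)=-m$ for all such choices.

As $T$ runs through $\mathcal B_0$, the number $|T\cap B_1|$ then takes exactly the two values $g_1+1+m$ and $g_1-m$. An exchange of bases alters this number by at most one. Hence $|2m+1|=1$, and $m=0$. ∎

By a *marked hyperelliptic curve of compact type* we mean a tree of smooth hyperelliptic curves, glued at ramification points to form nodes, whose remaining $2g+2$ ramification points $p_j$ are indexed by $B$. Its Jacobian is the product of the Jacobians of the components. It is marked as follows: on a component $C'$, the class $\eta_{ab}$ is $p'_a-p'_b$, where $p'_j$ is the point of $C'$ nearest to $p_j$ in the tree.

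Gluing two such curves at the points indexed by $*$ corresponds to the join. Induction on $g$, using Theorem 3.3 and Proposition 4.1, gives the following.

**Corollary 4.2.** *A marked ppav satisfies (1.1) if and only if it is the Jacobian of a marked hyperelliptic curve of compact type.*

## 5 Equations of the hyperelliptic locus

Let $\Omega$ be the cotangent space of $A$ at the origin. The cotangent space of $\mathcal A_g(2)_k$ at $A$ is $S^2\Omega$. We use the following consequence of Welters' algebraic heat equation [19], valid in characteristic different from 2: if $\Theta_T$ is singular at the origin, then $d\theta_T\in S^2\Omega$ is, up to a non-zero factor, the quadratic term of a local equation of $\Theta_T$.

Assume (1.1). For $c(T)=-2$, let $l_T\in\Omega$ be the linear term of such an equation. For $c(T)=-4$, the divisor $\Theta_T$ is even and contains the origin, and we let $h_T\in S^2\Omega$ be its quadratic term.

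**Proposition 5.1.** *Let $A$ satisfy (1.1) and let $b\in B$.*

1. *The $l_T$ with $b\notin T$ span $\Omega$. Those with $b\in T$ span a subspace of codimension at most one.*
2. *The $h_T$ span a subspace of dimension at least $\binom{g-1}2$.*

*Proof.* Suppose first that $A$ is the Jacobian of $y^2=\prod_{j\in B}(z-z_j)$. We identify $\Omega$ with the polynomials of degree at most $g-1$ by $P\mapsto P\,dz/y$, and we put $P_T=\prod_{j\in T}(z-z_j)$.

By the Riemann–Kempf theorem, $l_T=P_T$. The subsets with $g-1$ elements of any set $J$ with $g$ elements give a basis of $\Omega$. Choosing first $J\not\ni b$ and then $J\ni b$ proves (1).

For (2) we may assume $g\geq3$. The same theorem gives $h_T=P_T\cdot(z^2P_T)-(zP_T)\cdot(zP_T)$ in $S^2\Omega$. As a symmetric polynomial in two variables, this is
$$\tfrac12(z-z')^2P_T(z)P_T(z').$$
Fix a set $J$ with $g-1$ elements and take $T=J\setminus aa'$. This polynomial is non-zero at $(z_a,z_{a'})$, and it vanishes at the points given by the other pairs in $J$. So these $\binom{g-1}2$ forms are independent.

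Now let $A$ be a join, so that $\Omega=\Omega_1\oplus\Omega_2$. We argue by induction, using (4.1).

For (1), say $b\in B_2$. Any $T_2$ with $c(T_2)=-2$ can be paired with a $T_1$ whose theta constant is non-zero, after replacing $T_1$ by its complement if necessary. This gives the required subspaces of $\Omega_2$. By Corollary 2.4(2), any $T_1\not\ni*$ with $c(T_1)=-2$ can be paired with a $T_2\ni*$ whose theta constant is non-zero, and which contains or omits $b$ as we wish. This gives all of $\Omega_1$ in both cases.

For (2), pairing with characteristics whose theta constants are non-zero gives $\binom{g_i-1}2$ independent forms in each $S^2\Omega_i$. The pairs with $c(T_1)=c(T_2)=-2$ give the products $l_{T_1}l_{T_2}$. By (1), applied to the index $*$, these span a space
$$\Omega_1'\otimes\Omega_2+\Omega_1\otimes\Omega_2',$$
where each $\Omega_i'\subset\Omega_i$ has codimension at most one. The total dimension is at least
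$$\binom{g_1-1}2+\binom{g_2-1}2+g_1g_2-1=\binom{g-1}2.\qquad∎$$

We can now prove the main result.

**Theorem 5.2.** *For every $g\ge1$, the stack $\mathcal V_g$ is smooth over $\mathbb Z[1/2]$ of relative dimension $2g-1$. Its geometric points are exactly the Jacobians of marked hyperelliptic curves of compact type. Each geometric fibre is irreducible and is the closure of the locus of Jacobians of smooth marked hyperelliptic curves.*

*Proof.* The geometric points are given by Corollary 4.2.

A marked hyperelliptic curve of compact type is an admissible double cover of a stable pointed curve of genus zero. Such covers deform without obstruction when 2 is invertible (cf. [1]). So the curve is the special fibre of a family over $k[[s]]$ with regular total space, whose generic fibre is a smooth marked hyperelliptic curve.

The Jacobian of this family is a principally polarized abelian scheme. Twist $\mathcal O(p_a-p_b)$ by components of the special fibre so that it has degree zero on each of them. Its restriction to a component $C'$ is then $\mathcal O(p'_a-p'_b)$. Thus the marking specializes to the one defined in Section 4, and Jacobians of smooth curves are dense in every geometric fibre.

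The smooth curves are parametrized by ordered tuples of distinct branch points. These tuples form a smooth scheme over $\mathbb Z[1/2]$ with irreducible geometric fibres. Hence $\mathcal V_g$ and its geometric fibres are irreducible. Its generic fibre has dimension $2g-1$ by Torelli's theorem, so $\mathcal V_g$ has dimension $2g$ at every closed point.

We now work on an étale chart near a closed point of $\mathcal V_g$. By Proposition 5.1 and the heat equation, some $\binom{g-1}2$ of the defining theta constants have independent differentials on the fibre. They define a subscheme $Z\supset\mathcal V_g$, smooth over $\mathbb Z[1/2]$ near the point, of relative dimension
$$\frac{g(g+1)}2-\binom{g-1}2=2g-1.$$
The local ring of $Z$ is a domain of dimension $2g$. The local ring of $\mathcal V_g$ is a quotient of it with the same dimension, so the two rings are equal. Thus $\mathcal V_g$ is smooth over $\mathbb Z[1/2]$ at every closed point, and hence everywhere. ∎

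The criterion therefore also applies over non-reduced bases.

**Corollary 5.3.** *Let $g\ge2$, and let $Y$ be a scheme on which 2 is invertible. Let $A\to Y$ be a marked principally polarized abelian scheme with indecomposable geometric fibres. If $\theta_T=0$ on $Y$ for all $T$ with $c(T)\ne0$, then $A$ is the Jacobian of a smooth hyperelliptic curve over $Y$.*

*Proof.* By Landesman's theorem [12], the Torelli morphism from the stack of smooth hyperelliptic curves to $\mathcal A_g$ is an immersion away from characteristic 2. The indecomposable part of $\mathcal V_g$ is reduced by Theorem 5.2, and all its points map into this locally closed substack. So its morphism to $\mathcal A_g$ factors through that substack, and the same holds for $Y$. ∎

**Remark 5.4.** In characteristic $p$ one may omit the equations with $p\mid c(T)$. Indeed, the remaining ones already give (2.4), and (2.4) implies (1.1) by Proposition 2.3. The scheme structure is unchanged, because the local equations used above have $c(T)=-4$.
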